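\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\ord}{ord}
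\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\li}{li}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Local fluctuations of Euler products and prime races]{Local fluctuations of Euler products at the centre and of prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\lambda>1$ and let $\eps(X)\to0$ arbitrarily slowly. We prove unconditionally that every two-way prime number race moves by at least $\eps(X)\sqrt X/\log X$ inside $[X,\lambda X]$, for all $X$ outside a set of logarithmic density zero. This settles, for almost all $X$, the unsigned form of a problem posed by Knapowski and Tur\'an in 1962. We also determine the size of the fluctuations of partial Euler products at the central point in almost every such interval. Nothing is assumed about linear relations between zeros. In place of such hypotheses we use the integrality of their multiplicities, through a P\'olya--Carlson theorem for arbitrary real frequencies.
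\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far a partial Euler product at the central point, or a prime number race, must move while $x$ runs through an interval $[X,\lambda X]$. The best known product of this kind comes from an elliptic curve $E/\Q$. Write $N_p$ for the number of non-singular points on its reduction modulo $p$.

\begin{conjecture}[Birch and Swinnerton-Dyer \cite{BSD}]\label{OBSD}
If $r$ is the rank of $E(\Q)$, then $\prod_{p\le x}N_p/p\sim C(\log x)^r$ for a constant $C>0$.
\end{conjecture}

Goldfeld \cite{Gol} proved that such an asymptotic forces the Riemann Hypothesis for $L(E,s)$, together with $r=\ord_{s=1}L(E,s)$.

More generally, let $\pi$ be a cuspidal automorphic representation of $\GL_n(\mathbb A_\Q)$. We always normalize $\pi$ to have central character of finite order. Suppose that $L(s,\pi)$ is entire, let $m$ be its order of vanishing at $s=\frac12$, and put
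$$
P_\pi(x)=(\log x)^m\prod_{p\le x}\prod_{j=1}^n(1-\alpha_{j,p}p^{-1/2})^{-1},
$$
where the $\alpha_{j,p}$ are the local parameters of $\pi$. The Deep Riemann Hypothesis \cite{KKK} predicts that $P_\pi(x)$ tends to an explicit constant $C_\pi\neq0$. Our starting point is the following result.

\begin{theorem}[Sheth {\cite[Theorem A]{She}}]\label{sheth}
If $\pi$ satisfies the Ramanujan--Petersson conjecture and $L(s,\pi)$ satisfies the Riemann Hypothesis, then $P_\pi(x)\to C_\pi$ as $x\to\infty$ outside a set $S$ with $\int_Sdx/x<\infty$.
\end{theorem}

This leaves open how fast the convergence can be, and how the product behaves when the Riemann Hypothesis fails. We study both questions locally.

\begin{definition}
For $\lambda>1$, the \emph{mean oscillation} of a function $F$ on $[X,\lambda X]$ is
$$
\Osc_\lambda(F;X)=\inf_{z\in\CC}\int_X^{\lambda X}|F(x)-z|\,\frac{dx}x .
$$
A statement holds for \emph{almost all} $X$ if it holds outside a set of logarithmic density zero.
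\end{definition}

Throughout, $\lambda>1$ is fixed, and $\eps(X)$ is any positive function tending to $0$.

Under the Riemann Hypothesis, the fluctuations of $P_\pi(x)$ are governed by the sum of $x^{i\gamma}$ over the ordinates $\gamma$ of the zeros. Parseval's identity bounds them from below on average over $\log x$. A lower bound in almost every interval is another matter, since the terms might cancel completely on a positive proportion of intervals. By Poisson summation, this does happen when the $\gamma$ form an arithmetic progression. Such degeneracy is normally excluded by assuming that the ordinates, or at least some of them, are linearly independent over $\Q$; see Rubinstein--Sarnak \cite{RS94}, Devin \cite{Dev} and Martin--Ng \cite{MN}. These hypotheses are far out of reach: even the existence of one irrational ordinate of $\zeta(s)$ is an open problem \cite{HKMN}. Our first theorem needs none of them.

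\begin{lettertheorem}\label{ThmA}
Suppose that $L(s,\pi)$ is entire and that $\pi$ satisfies the Ramanujan--Petersson conjecture. Let $\Theta$ be the supremum of the real parts of the zeros of $L(s,\pi)$.
\begin{enumerate}
\item[(i)] If $\Theta=\frac12$, then
$$
\frac{\eps(X)}{\log X}\le\Osc_\lambda(\log P_\pi;X)\ll\frac1{\log X},
$$
the lower bound holding for almost all $X$ and the upper bound for all large $X$.
\item[(ii)] If $\Theta>\frac12$ and $n\le2$, then $\Osc_\lambda(\log P_\pi;X)=X^{\Theta-1/2+o(1)}$ as $X\to\infty$.
\end{enumerate}
\end{lettertheorem}

For Dirichlet characters, holomorphic newforms and elliptic curves, the lower bound in (i) is therefore unconditional. In the last case we obtain a local form of Goldfeld's theorem, and a limit to the accuracy of Conjecture \ref{OBSD}.

\begin{lettercorollary}\label{CorA}
Let $E/\Q$ be an elliptic curve, and let $r\in\R$ and $C>0$.
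\begin{enumerate}
\item[(i)] Suppose that $\prod_{p\le x}N_p/p\asymp(\log x)^r$ on the union of intervals $[X_j,\lambda X_j]$ with $X_j\to\infty$. Then $L(E,s)$ satisfies the Riemann Hypothesis and $r=\ord_{s=1}L(E,s)$.
\item[(ii)] For almost all $X$, there is an $x\in[X,\lambda X]$ with
$$
\Big|\frac1{C(\log x)^r}\prod_{p\le x}\frac{N_p}p-1\Big|\ge\frac{\eps(X)}{\log X}.
$$
\end{enumerate}
\end{lettercorollary}

The main new ingredient is a theorem in harmonic analysis. Let $c$ be a function on $\R$ whose values are algebraic integers in a fixed number field $\Bbbk\subset\CC$. Assume that for some $A\geq1$ and every embedding $\tau\colon\Bbbk\to\CC$,
\begin{equation}\label{growth}
\sum_{|\gamma|\le T}|\tau(c(\gamma))|\ll T^A\qquad(T\ge1).
\end{equation}
In particular $\supp c$ is locally finite. We say that $c$ \emph{satisfies a linear recurrence} if there is a finitely supported function $v\colon\R\to\CC$, not identically zero, such that
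$$
(c*v)(\xi):=\sum_xc(\xi-x)v(x)=0\qquad\text{for all }\xi\in\R .
$$
Let $\Gamma\subset\R$ be the group generated by $\supp c$, with the discrete topology. Let $G$ be its compact dual group, with Haar probability measure $dg$. Each $g\in G$ gives a tempered distribution
$$
\mu_g(u)=\sum_\gamma c(\gamma)g(\gamma)e^{i\gamma u}.
$$
These are exactly the limits of translates of $\mu_1$.

\begin{lettertheorem}\label{ThmB}
If $c$ satisfies no linear recurrence, then for almost every $g\in G$ the distribution $\mu_g$ vanishes on no non-empty open interval.
\end{lettertheorem}

For $c$ supported on $\Z$, this is a two-sided form of the P\'olya--Carlson theorem \cite{Car}. Related periodicity theorems, descending from a theorem of Szeg\H o, were proved by Borichev--Sodin--Weiss \cite{BSW} for processes on $\Z$ and by Iosevich--Kolountzakis \cite{IoK} for sets with finitely many distinct gaps. In Theorem \ref{ThmB} the support may have unbounded density, and $\Gamma$ may be dense and of infinite rank.

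The proof adapts the classical determinant method. Gaps that occur with positive probability make a positive proportion of the singular values of certain matrices $(c(\xi-x))$ very small. We show that this forces an exact kernel, using L\"uck's device for counting small eigenvalues of integer matrices \cite{Luc} and F\o lner sets, as in Dodziuk--Mathai \cite{DM}. The kernels give recurrences on longer and longer ranges, which we glue into one. In the applications, the explicit formula shows that a recurrence is incompatible with the number of primes. The use of the explicit formula at bounded $x$ to gain information about large $x$ is familiar from Kaczorowski's work \cite{Kac}.

\subsection{Applications to prime number races}
Chebyshev's bias concerns the totals $\pi(x;q,a)$ accumulated up to $x$. Knapowski and Tur\'an also asked whether discrepancies of nearly the same size arise locally. This is their \emph{strongly localized accumulation problem}.

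\begin{problem}[Knapowski--Tur\'an \cite{KT}]\label{KTproblem}
Let $a,b$ be distinct reduced classes modulo $q$, for example $1$ and $3$ modulo $4$. For every large $X$, does $[X,2X]$ contain an interval in which the primes congruent to $a$ outnumber those congruent to $b$ by at least $X^{1/2-o(1)}$?
\end{problem}

Given $q\ge1$ and $f\colon(\Z/q\Z)^\times\to\Q$ with mean value $\bar f$, put
$$
\Delta_f(x)=\sum_{p\le x,\ p\nmid q}f(p)-\bar f\,\li(x).
$$
This covers $\pi(x)-\li(x)$, all two-way races, and all races between unions of classes.

\begin{lettertheorem}\label{ThmC}
If $f$ is not identically zero, then unconditionally, for almost all $X$,
$$
\Osc_\lambda(\Delta_f;X)\ge\eps(X)\frac{\sqrt X}{\log X}.
$$
\end{lettertheorem}

\begin{lettercorollary}\label{CorB}
Let $a,b$ be distinct reduced classes modulo $q$. For almost all $X$ there is a $Y\in[X,\lambda X]$ such that
$$
\Big|\sum_{\substack{X<p\le Y\\p\equiv a\ (q)}}1-\sum_{\substack{X<p\le Y\\p\equiv b\ (q)}}1\Big|\ge\eps(X)\frac{\sqrt X}{\log X}.
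$$
\end{lettercorollary}

Under the Generalized Riemann Hypothesis, Theorem \ref{ThmC} is best possible. The oscillation is then always $O(\sqrt X/\log X)$, and in general one can neither take $\eps(X)$ constant nor dispense with the exceptional set (Proposition \ref{sharp}).

The closest earlier result that we know is due to Stechkin and Popov \cite{SP}, and was refined by Brent, Platt and Trudgian \cite{BPT}. It states that $\int_X^{2X}|\psi(x)-x|\,dx\gg X^{3/2}$ for all large $X$. When the Riemann Hypothesis holds, the proof checks numerically that the first zero of $\zeta(s)$ outweighs the others against a suitable test function. It is thus tied to one $L$-function and to the length of the interval. Tur\'an's power sum method \cite{Tur} applies more widely, but is normally used with intervals whose ratio of endpoints tends to infinity; see \cite{PS,Sch}. Our treatment of zeros off the critical line is a short argument in this tradition (compare also \cite[Theorem 7]{SP}), and our upper bounds are a form of Cram\'er's mean value theorem \cite{Cra}. The essential novelty is the lower bound when all the zeros lie on the line.

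Corollary \ref{CorB} falls short of Problem \ref{KTproblem} in two respects: it does not say which class gains, and it allows exceptional $X$. We also do not prove the Deep Riemann Hypothesis, or the existence of the Rubinstein--Sarnak densities.

\section{Preliminary background}

We collect the standard facts that will be used; see \cite[Chapter 5]{IK} and \cite[Section 2]{RS96}. In this section $\pi$ may be the trivial representation of $\GL_1$. For $\Re s>1$,
$$
-\frac{L'}{L}(s,\pi)=\sum_{p}\sum_{k\ge1}\frac{a_\pi(p^k)\log p}{p^{ks}},\qquad a_\pi(p^k)=\sum_{j=1}^n\alpha_{j,p}^k .
$$
One always has $|\alpha_{j,p}|<p^{1/2}$, and we define $\log P_\pi$ by taking the principal logarithm of each factor. The Ramanujan--Petersson conjecture asserts that $|\alpha_{j,p}|=1$ at the unramified primes.

The non-trivial zeros lie in $0\le\Re s\le1$ and are invariant, with multiplicity, under $\rho\mapsto1-\bar\rho$. There are $O(\log(2+|T|))$ of them with $T\le\Im\rho\le T+1$. The trivial zeros have real part less than $\frac12$ and lie in $n$ progressions of difference $2$. If $n\le2$, then for each $\sigma>\frac12$ there is an $\eta>0$ such that
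\begin{equation}\label{density}
\#\{\rho:\ \Re\rho\ge\sigma,\ |\Im\rho|\le T\}\ll T^{1-2\eta}\qquad(T\geq2).
\end{equation}
This follows from \cite[Theorem 12.1]{Mon} for $n=1$ and from \cite[Theorem 1.1]{BLTZ} for $n=2$.

For a test function $\varphi\in C_c^\infty(\R)$ we always write
$$
\Phi(z)=\int\varphi(u)e^{zu}\,du .
$$
Define a measure on $(0,\infty)$ by
$$
\mathcal P_\pi=\sum_{p}\sum_{k\geq1}\frac{a_\pi(p^k)\log p}{p^{k/2}}\,\delta_{k\log p}-\mathbf 1_{\pi\text{ trivial}}\;e^{u/2}du .
$$
For $\varphi\in C_c^\infty(0,\infty)$, the explicit formula reads
\begin{equation}\label{explicit0}
\int\varphi\,d\mathcal P_\pi=-\sum_\rho\Phi(\rho-\tfrac12)-\int\varphi(u)W_\pi(u)\,du .
\end{equation}
Here $\rho$ runs over the non-trivial zeros, and $W_\pi(u)$ is the sum of $e^{(\omega-1/2)u}$ over the trivial zeros $\omega$, both with multiplicity. The function $W_\pi$ is continuous on $(0,\infty)$ and tends to $0$ at infinity.

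\begin{lemma}\label{squares}
If $\pi$ satisfies the Ramanujan--Petersson conjecture, then $\sum_{a_\pi(p)\ne0}1/p=\infty$, and there is a $\nu\in\{0,\pm1\}$ such that
$$
\sum_{p\le y}a_\pi(p^2)\log p=\nu y+o(y).
$$
\end{lemma}

\begin{proof}
We omit the ramified Euler factors. The pole of $L(s,\pi\times\tilde\pi)$ at $s=1$ \cite{JS} gives $\sum|a_\pi(p)|^2/p=\infty$. Since $a_\pi(p)$ is bounded, the first assertion follows.

With our normalization, $L(s,\pi\times\pi)=L(s,\pi,\mathrm{sym}^2)L(s,\pi,\wedge^2)$ is holomorphic on $\Re s=1$, except possibly for a simple pole at $s=1$. Both factors are meromorphic, and neither vanishes on this line \cite{Sha}. Their quotient is $\prod_p\prod_j(1-\alpha_{j,p}^2p^{-s})^{-1}$. Taking its logarithmic derivative shows that $\sum_pa_\pi(p^2)p^{-s}\log p-\nu/(s-1)$ extends holomorphically to $\Re s\ge1$, for some $\nu\in\{0,\pm1\}$. Now add a large constant to the real and imaginary parts of $a_\pi(p^2)$ and apply the Wiener--Ikehara theorem.
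\end{proof}

\section{Proof of Theorem \ref{ThmB}}

Fix a non-empty open interval $I$, and let
$$
Z=\{g\in G:\ \mu_g\text{ vanishes on }I\}.
$$
This set is closed, since $\langle\mu_g,\varphi\rangle=\sum_\gamma c(\gamma)g(\gamma)\Phi(i\gamma)$ is continuous in $g$. Throughout this section we suppose that $Z$ has measure $\alpha>0$, and we construct a linear recurrence for $c$. The first step is to find an annihilator of $c$ that decays quickly, although its support may be dense.

\begin{lemma}\label{annihilator}
There is a function $b\in\ell^2(\Gamma)$ with the following properties.
\begin{enumerate}
\item[(a)] $b(0)=\alpha$, and convolution with $b$ has norm at most $1$ on $\ell^2(\Gamma)$.
\item[(b)] For every $N>0$ and $Y\geq1$, $\big(\sum_{|x|\geq Y}|b(x)|^2\big)^{1/2}\ll_NY^{-N}$.
\item[(c)] $c*b=0$, the sums converging absolutely.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varphi\ge0$ in $C_c^\infty(I)$ with integral $1$, and put
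$$
z(x)=\int_Z\overline{g(x)}\,dg,\qquad b(x)=z(x)\Phi(-ix)\qquad(x\in\Gamma).
$$
Then $b(0)=\alpha$. Under the isometry $\ell^2(\Gamma)\cong L^2(G)$, convolution with $z(x)e^{-ixu}$ is multiplication by the indicator function of a translate of $Z$. Averaging against $\varphi(u)\,du$ proves (a). Since $z\in\ell^2(\Gamma)$ and $\Phi(-ix)$ decays rapidly, we have (b). Finally, for $\xi\in\Gamma$,
$$
(c*b)(\xi)=\int_Z\overline{g(\xi)}\sum_\gamma c(\gamma)g(\gamma)\Phi(i\gamma-i\xi)\,dg .
$$
The inner sum is $\langle\mu_g,\varphi(u)e^{-i\xi u}\rangle$, which is zero for $g\in Z$.
\end{proof}

The next lemma is where integrality is essential. Let $d=[\Bbbk:\Q]$.

\begin{lemma}\label{singular}
Let $M$ be a finite matrix of algebraic integers of $\Bbbk$ whose $s$ columns are linearly independent. Suppose that each conjugate of $M$ has operator norm at most $B$, where $B\ge1$. If $0<\delta<1$, then at most $ds\log B/\log(1/\delta)$ of the $s$ singular values of $M$ are $\le\delta$.
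\end{lemma}

\begin{proof}
Some $s\times s$ minor of $M$ is a non-zero algebraic integer. Its conjugates have modulus at most $B^s$, so its own modulus is at least $B^{-(d-1)s}$. By the Cauchy--Binet formula, the product of the singular values of $M$ is at least as large. If $k$ of them are $\le\delta$, we obtain $\delta^kB^s\ge B^{-(d-1)s}$.
\end{proof}

\begin{proposition}\label{local}
For every sufficiently large $K$, there is a non-zero function $v_K$, supported on a finite subset of $[-K,K]$, such that $c*v_K$ vanishes on $[-10K,10K]$.
\end{proposition}

\begin{proof}
Fix $N$ with $2d(A+1)/N\le\alpha^2/2$. Take $K$ so large that $\sum_{|\gamma|\le11K}|\tau(c(\gamma))|\le B:=K^{A+1}$ for every $\tau$, and suppose that no $v_K$ exists.

Let $\Omega\subset\Gamma$ be finite and non-empty. For $u\in\R$, put
$$
S_u=\Omega\cap[u-K,u+K],\qquad S_u'=\Omega\cap[u-K/2,u+K/2].
$$
Let $M$ be the map that sends $v\in\CC^{S_u}$ to the restriction of $c*v$ to $[u-10K,u+10K]$. Its matrix $(c(\xi-x))$ has finitely many non-zero rows. By Young's inequality, all its conjugates have norm at most $B$. It is injective, because a non-zero vector in its kernel would translate to a function $v_K$.

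Let $V\colon\CC^{S_u'}\to\CC^{S_u}$ have matrix $(b(x-y))$. By Lemma \ref{annihilator}(a), its operator norm is at most $1$, and its Hilbert--Schmidt norm satisfies $\|V\|_{\HS}^2\ge\alpha^2|S_u'|$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $M^*M$ with eigenvalue at most $K^{-2N}$. Lemma \ref{singular} bounds the rank of $\Pi$, and hence
\begin{equation}\label{HS}
\alpha^2|S_u'|\le\|\Pi V\|_{\HS}^2+\|(1-\Pi)V\|_{\HS}^2\le\frac{d(A+1)}N|S_u|+K^{2N}\|MV\|_{\HS}^2 .
\end{equation}

We estimate the column of $MV$ indexed by $y\in S_u'$. Write $b_y(x)=b(x-y)$. By Lemma \ref{annihilator}(c), this column is the restriction to $[u-10K,u+10K]$ of
$$
c*(\mathbf 1_{S_u}b_y)=-c*(\mathbf 1_{\Gamma\setminus S_u}b_y).
$$
The points $x\in\Gamma\setminus S_u$ with $|x-u|\le K$ lie outside $\Omega$. They contribute a vector of norm at most $B\,e(y)$, where
$$
e(y)^2=\sum_{x\in\Gamma\setminus\Omega}|b(x-y)|^2 .
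$$
Next consider the points with $2^jK<|x-u|\le2^{j+1}K$, for $j\ge0$. These satisfy $|x-y|\ge2^{j-1}K$, and they meet only the values $c(\gamma)$ with $|\gamma|\le12\cdot2^jK$. By \eqref{growth}, Lemma \ref{annihilator}(b) and Young's inequality, they contribute a vector of norm $O((2^jK)^{-N-1})$. Summing over $j$ gives
$$
\|MV\|_{\HS}^2\le2B^2\sum_{y\in S_u'}e(y)^2+C_0K^{-2N-2}|S_u'|,
$$
with $C_0$ independent of $K$, $\Omega$ and $u$.

Insert this in \eqref{HS} and integrate over $u\in\R$. Each point of $\Omega$ lies in $S_u$ for a set of $u$ of measure $2K$, and in $S'_u$ for a set of measure $K$. After dividing by $K|\Omega|$, we find that
$$
\alpha^2\le\frac{\alpha^2}2+\frac{C_0}{K^2}+2B^2K^{2N}\sum_{h\in\Gamma}|b(h)|^2\,\frac{|(\Omega+h)\setminus\Omega|}{|\Omega|}.
$$
The group $\Gamma$ is countable and abelian, so it has a F\o lner sequence, that is, a sequence of sets $\Omega$ along which $|(\Omega+h)\setminus\Omega|/|\Omega|\to0$ for every $h$. With $K$ fixed, the last sum tends to $0$ along this sequence by dominated convergence. Thus $\alpha^2\le2C_0/K^2$, which is false for large $K$.
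\end{proof}

\begin{proposition}\label{glue}
If $v_K$ as in Proposition \ref{local} exists for every $K\ge K_0$, then $c*v_{K_0}=0$ on all of $\R$.
\end{proposition}

\begin{proof}
The function $w=c*v_{K_0}$ has locally finite support and vanishes on $[-5K_0,5K_0]$. It suffices to show that if $K\ge K_0$ and $w$ vanishes on $[-5K,5K]$, then it vanishes on $[-10K,10K]$.

Put $v=v_{2K}$. Then $w*v=(c*v)*v_{K_0}$ vanishes on $[-19K,19K]$. Suppose that $\supp w$ meets $(5K,10K]$, and let $\xi$ be its least point there. Let $x_0$ be the least point of $\supp v$. For any other $x\in\supp v$ we have $\xi+x_0-x\in[\xi-4K,\xi)$, and $w$ vanishes on this interval. Therefore
$$
(w*v)(\xi+x_0)=w(\xi)v(x_0)\ne0 .
$$
This is impossible, as $|\xi+x_0|\le12K$. The interval $[-10K,-5K)$ is treated in the same way, with greatest points in place of least ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
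If $c$ satisfies no linear recurrence, then Propositions \ref{local} and \ref{glue} show that $Z$ has measure zero for every $I$. Take the union over the intervals $I$ with rational endpoints.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}

We work with linear combinations of $L$-functions, so as to cover prime races as well. Let $\pi_1,\dots,\pi_J$ be cuspidal representations and let $r_1,\dots,r_J$ be algebraic numbers. Put
$$
a(p^k)=\sum_ir_ia_{\pi_i}(p^k),\qquad\mathcal P=\sum_ir_i\mathcal P_{\pi_i},\qquad W=\sum_ir_iW_{\pi_i},\qquad\mathfrak m(\rho)=\sum_ir_im_i(\rho),
$$
where $m_i(\rho)$ is the multiplicity of $\rho$ as a non-trivial zero of $L(s,\pi_i)$. Let $\Theta$ be the least number $\ge\frac12$ such that $\mathfrak m$ vanishes on $\Re\rho>\Theta$, and set $\ell=\log\lambda$. For $\varphi\in C_c^\infty(0,\infty)$ and $t\ge0$, formula \eqref{explicit0} gives
\begin{equation}\label{explicit}
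S_\varphi(t):=\int\varphi(u-t)\,d\mathcal P(u)=-\sum_\rho\mathfrak m(\rho)\Phi(\rho-\tfrac12)e^{(\rho-1/2)t}-\int\varphi(u-t)W(u)\,du ,
\end{equation}
where $\rho$ now runs over distinct points.

\begin{definition}\label{attached}
Let $F$ be a right-continuous function of locally bounded variation on $[2,\infty)$, let $\theta\in\R$, and for $t\geq1$ put
$$
T_\varphi(t)=\int\varphi(u-t)\,ue^{-\theta u}\,dF(e^u).
$$
We say that $F$ is \emph{attached to $\mathcal P$ with exponent $\theta$} if the following hold for some $\kappa\in\Q$.
\begin{enumerate}
\item[(a)] $T_\varphi(t)-S_\varphi(t)\ll\|\varphi\|_\infty$, uniformly for $\varphi\in C_c^\infty(0,\ell)$ and large $t$.
\item[(b)] $T_\varphi(t)-S_\varphi(t)\to\kappa\Phi(0)$ as $t\to\infty$, for each such $\varphi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
Let $F$ be attached to $\mathcal P$ with exponent $\theta$.
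\begin{enumerate}
\item[(i)] For all large $X$, $\Osc_\lambda(F;X)\ll X^{\theta+\Theta-1/2}/\log X$.
\item[(ii)] If $\Theta=\frac12$ and $\sum_{a(p)\ne0}1/p=\infty$, then $\Osc_\lambda(F;X)\ge\eps(X)X^\theta/\log X$ for almost all $X$.
\item[(iii)] If $\Theta>\frac12$ and every $\pi_i$ has degree at most $2$, then $\Osc_\lambda(F;X)\ge X^{\theta+\Theta-1/2-o(1)}$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

We need one routine estimate.

\begin{lemma}\label{sobolev}
For $\varphi\in C_c^\infty(0,\ell)$ and $T\ge0$,
$$
\sum_{|\Im\rho|\ge T}|\mathfrak m(\rho)\Phi(\rho-\tfrac12)|\ll(1+T)^{-1/3}\|\varphi'\|_2 .
$$
\end{lemma}

\begin{proof}
For $k\in\Z$, let $M_k$ be the maximum of $|\Phi|$ on the box $|\Re z|\le\frac12$, $k\le\Im z\le k+1$. The function $|\Phi|^2$ is subharmonic, and $z\Phi(z)=-\int\varphi'(u)e^{zu}du$. Applying Plancherel's theorem on vertical lines, we get
$$
\sum_k(1+k^2)M_k^2\ll\iint_{|x|\le1}(1+x^2+y^2)|\Phi(x+iy)|^2\,dx\,dy\ll\|\varphi'\|_2^2 .
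$$
The sum in the lemma is $\ll\sum_{|k|\ge T-1}M_k\log(2+|k|)$, so Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
By \eqref{explicit}, Lemma \ref{sobolev} and Definition \ref{attached}(a), we have $T_\varphi(t)\ll e^{(\Theta-1/2)t}\|\varphi'\|_2$ for large $t$. Let $h\in C_c^\infty(0,\ell)$ have integral zero, and take
$$
\varphi(u)=\frac{te^{\theta u}}{t+u}\int_0^uh(y)\,dy.
$$
Then $\|\varphi'\|_2\ll\|h\|_2$, and integration by parts gives $T_\varphi(t)=-te^{-\theta t}\int h(u)F(e^{t+u})\,du$. Such functions $h$ are dense in the orthogonal complement of the constants in $L^2(0,\ell)$. Hence $F(e^{t+u})$ is within $O(e^{(\theta+\Theta-1/2)t}/t)$ of a constant in $L^2(0,\ell)$, and so also in $L^1(0,\ell)$.
\end{proof}

For the lower bounds, note that we may subtract any constant from $F$ before integrating by parts. Thus, for $\varphi\in C_c^\infty(0,\ell)$ and $t\ge1$,
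\begin{equation}\label{parts}
T_\varphi(t)\ll\|\varphi'\|_\infty\,te^{-\theta t}\Osc_\lambda(F;e^t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Since $\mathfrak m(1-\bar\rho)=\mathfrak m(\rho)$, the function $\mathfrak m$ is supported on the critical line. Put
$$
c(\gamma)=D\big(\mathfrak m(\tfrac12+i\gamma)-\kappa\mathbf 1_{\gamma=0}\big),
$$
where the positive integer $D$ makes $D\kappa$ and all the $Dr_i$ algebraic integers. Then \eqref{growth} holds with $A=2$.

We claim that $c$ satisfies no linear recurrence. Suppose that $c*v=0$ with $v\ne0$, and let $Q(u)=\sum_xv(x)e^{ixu}$. Then $Q\mu_1=0$. By \eqref{explicit} with $t=0$, the restriction of $\mu_1$ to $(0,\infty)$ is the measure
$$
-D\big(\mathcal P+(W(u)+\kappa)\,du\big).
$$
This has an atom at $\log p$ whenever $a(p)\ne0$, so $Q(\log p)=0$ for all such $p$. But $Q$ is a non-zero entire function of exponential type. By Jensen's formula it has $O(T)$ zeros in $[0,T]$. So only $O(\log x)$ primes $p\le x$ have $a(p)\ne0$, contradicting the divergence of their reciprocal sum. This proves the claim.

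We may assume that $\eps$ is non-increasing. Let $\mathcal E$ be the set of $t\ge1$ for which $\Osc_\lambda(F;e^t)<\eps(e^t)e^{\theta t}/t$. We must show that $\mathcal E$ has density zero. Define $g_t\in G$ by $g_t(x)=e^{ixt}$. By \eqref{explicit} and Definition \ref{attached}(b),
$$
\langle\mu_{g_t},\varphi\rangle=-D\,T_\varphi(t)+o(1)
$$
for each $\varphi\in C_c^\infty(0,\ell)$. By \eqref{parts}, this tends to $0$ as $t\to\infty$ in $\mathcal E$.

Choose a dense sequence $\varphi_1,\varphi_2,\dots$ in $C_c^\infty(0,\ell)$, and consider the closed sets
$$
Z_k=\{g\in G:\ |\langle\mu_g,\varphi_j\rangle|\le1/k\text{ for all }j\le k\}.
$$
For each $k$, we have $g_t\in Z_k$ for all large $t\in\mathcal E$. The curve $t\mapsto g_t$ is equidistributed in $G$ by Weyl's criterion, because $e^{ixt}$ has mean zero for $x\ne0$. So the upper density of $\mathcal E$ is at most the measure of $Z_k$. The sets $Z_k$ decrease to the set of $g$ for which $\mu_g$ vanishes on $(0,\ell)$, and this has measure zero by Theorem \ref{ThmB}.
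\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(iii)]
Fix $\rho_0=\beta_0+i\gamma_0$ with $\mathfrak m(\rho_0)\ne0$ and $\beta_0>\frac12$. Fix $\sigma\in(\frac12,\beta_0)$, and take $\eta\in(0,\frac12)$ such that \eqref{density} holds for every $\pi_i$. Choose $\varphi\in C_c^\infty(0,\ell/2)$ with
$$
\Phi(\rho_0-\tfrac12)\ne0,\qquad\Phi(z)\ll\exp(-|\Im z|^{1-\eta})\quad(|\Re z|\le\tfrac12).
$$
For instance, multiply $e^{-i\gamma_0u}$ by a non-negative bump function in a Gevrey class of order strictly between $1$ and $1/(1-\eta)$.

Let $L=\log X$ be large, and put $T=(2L)^{1/(1-\eta)}$. Let $\rho_0,\dots,\rho_N$ be the points of $\supp\mathfrak m$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$. By \eqref{density}, $N\ll L^{(1-2\eta)/(1-\eta)}$, so $N\log L=o(L)$. For $L\le t\le L+\ell/2$, the zeros with $|\Im\rho|>T$ contribute $O(1)$ to \eqref{explicit}. Therefore
$$
T_\varphi(t)=Q(t)+O(X^{\sigma-1/2}),\qquad Q(t)=\sum_{j=0}^Nb_je^{(\rho_j-1/2)t},
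$$
where $b_j=-\mathfrak m(\rho_j)\Phi(\rho_j-\frac12)$. In particular $b_0$ is non-zero and independent of $L$.

Put $h=L^{-3}$ and $z_j=e^{(\rho_j-1/2)h}$. We have $hT\to0$, and $\rho_0$ is an isolated point of $\supp\mathfrak m$. So for large $L$ we have $Nh\le\ell/2$, $|z_j|\le2$, and $|z_j-z_0|\ge h^2$ for $j\ge1$. Write $\prod_{j=1}^N(z-z_j)=\sum_{k}d_kz^k$. Then $\sum_k|d_k|\le3^N$, and
$$
\sum_{k=0}^Nd_kQ(L+kh)=b_0X^{\rho_0-1/2}\prod_{j=1}^N(z_0-z_j).
$$
Hence some $t\in[L,L+\ell/2]$ satisfies
$$
|Q(t)|\ge|b_0|X^{\beta_0-1/2}(h^2/3)^N=X^{\beta_0-1/2-o(1)} .
$$
Now apply \eqref{parts} at the point $L$ to the translate $\varphi(u-(t-L))$, which is supported in $(0,\ell)$. We obtain $\Osc_\lambda(F;X)\ge X^{\theta+\beta_0-1/2-o(1)}$. Finally, $\beta_0$ may be taken arbitrarily close to $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Theorem \ref{general} and Lemma \ref{squares}, it suffices to show that $F=\log P_\pi$ is attached to $\mathcal P_\pi$ with exponent $0$. For $k=1,2$, put
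$$
U_k(t)=\sum_p\frac{a_\pi(p^2)\log p}p\,\varphi(k\log p-t).
$$
Chebyshev's bound gives $U_k(t)\ll\|\varphi\|_\infty$. Lemma \ref{squares} and partial summation give $U_k(t)\to\nu\Phi(0)/k$.

Expand the logarithm of each Euler factor. The terms involving $a_\pi(p)$ are the same in $T_\varphi$ and $S_\varphi$. Those involving $a_\pi(p^k)$ with $k\ge3$ contribute $o(1)\|\varphi\|_\infty$ to each; at the finitely many ramified primes this uses $|\alpha_{j,p}|<p^{1/2}$. The term $m\log\log x$ contributes $m\Phi(0)$ to $T_\varphi$. Thus
$$
T_\varphi(t)-S_\varphi(t)=m\Phi(0)+\tfrac12U_1(t)-U_2(t)+o(1)\|\varphi\|_\infty ,
$$
and Definition \ref{attached} is satisfied with $\kappa=m$.
\end{proof}

\section{Applications}

\subsection{Prime number races}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Write $f=\sum_\chi r_\chi\chi$, the sum being over the characters modulo $q$. The $r_\chi$ are algebraic, and the principal character has coefficient $\bar f$. Form $\mathcal P$ from the primitive characters inducing the $\chi$, with these coefficients. Then $a(p^k)=f(p^k)$ for $p\nmid q$, so $\sum_{a(p)\ne0}1/p=\infty$ by Dirichlet's theorem.

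Take $F=\Delta_f$ and $\theta=\frac12$. Since $ue^{-u/2}\,d\li(e^u)=e^{u/2}du$, we have for large $t$
\begin{equation}\label{powers}
T_\varphi(t)-S_\varphi(t)=-\sum_{k\ge2}\sum_p\frac{a(p^k)\log p}{p^{k/2}}\,\varphi(k\log p-t).
\end{equation}
The terms with $k\ge3$ contribute $o(1)\|\varphi\|_\infty$. Those with $k=2$ contribute $O(\|\varphi\|_\infty)$. By the prime number theorem for progressions, their contribution tends to $\kappa\Phi(0)$, where $-2\kappa$ is the mean of $f(y^2)$ over $y\in(\Z/q\Z)^\times$. So $\Delta_f$ is attached to $\mathcal P$ with exponent $\frac12$. If $\Theta=\frac12$, the result is Theorem \ref{general}(ii). If $\Theta>\frac12$, then Theorem \ref{general}(iii) gives a stronger bound for all large $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
Take $f=\mathbf 1_a-\mathbf 1_b$, and apply Theorem \ref{ThmC} with $2\ell\eps$ in place of $\eps$. It remains to note that $\Osc_\lambda(\Delta_f;X)\le\ell\sup_{X\le Y\le\lambda X}|\Delta_f(Y)-\Delta_f(X)|$.
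\end{proof}

\subsection{The race between 2 and 3 modulo 5}
Under the Generalized Riemann Hypothesis, Theorem \ref{general}(i) gives $\Osc_\lambda(\Delta_f;X)\ll\sqrt X/\log X$ for every $f$. The next example shows that a lower bound of this exact order can fail on a set of positive density.

\begin{proposition}\label{sharp}
Assume the Riemann Hypothesis for the Dirichlet $L$-functions modulo $5$, and let $\Delta(x)=\pi(x;5,2)-\pi(x;5,3)$. If $1<\lambda\le2$ and $\delta>0$, then $\Osc_\lambda(\Delta;X)\le\delta\sqrt X/\log X$ on a set of $X$ of positive lower logarithmic density.
\end{proposition}

\begin{proof}
Only the two complex characters occur, and they have opposite coefficients and the same trivial zeros. Hence $W=0$. For $\varphi\in C_c^\infty(0,\ell)$ we have $S_\varphi(0)=0$, because $\mathcal P$ vanishes on $(0,\log2)$. So \eqref{explicit} gives
$$
S_\varphi(t)=-\sum_\gamma\mathfrak m(\tfrac12+i\gamma)\Phi(i\gamma)(e^{i\gamma t}-1).
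$$
Fix a large $T$. By equidistribution, the set of $t$ such that $|e^{i\gamma t}-1|<T^{-1/3}$ for all ordinates $|\gamma|\le T$ has positive lower density. For these $t$, Lemma \ref{sobolev} gives $S_\varphi(t)\ll T^{-1/3}\|\varphi'\|_2$. Neither $2$ nor $3$ is a square modulo $5$, so the terms with $k=2$ in \eqref{powers} vanish. Thus $T_\varphi(t)$ obeys the same bound once $t$ is large. The duality argument in the proof of Theorem \ref{general}(i) now yields $\Osc_\lambda(\Delta;e^t)\ll T^{-1/3}e^{t/2}/t$, with an implied constant independent of $T$.
\end{proof}

\subsection{The product of Birch and Swinnerton-Dyer}

\begin{proof}[Proof of Corollary \ref{CorA}]
By modularity \cite{BCDT}, $L(E,s+\frac12)=L(s,\pi)$ for a cuspidal representation $\pi$ of $\GL_2(\mathbb A_\Q)$. Hasse's bound gives the Ramanujan--Petersson conjecture for $\pi$, and
$$
P_\pi(x)=(\log x)^m\prod_{p\le x}\frac p{N_p},\qquad m=\ord_{s=1}L(E,s).
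$$
The hypothesis of (i) implies that $\Osc_\lambda(\log P_\pi;X_j)=O(1)$. By Theorem \ref{ThmA}(ii), this forces $\Theta=\frac12$. The union of the intervals $[X_j,\lambda X_j]$ has infinite logarithmic measure, so it contains arbitrarily large $x$ outside the exceptional set of Theorem \ref{sheth}. For these $x$ we have $(\log x)^{m-r}\asymp1$, and so $r=m$.

For (ii), let $\mathcal X$ be the set of $X$ for which the conclusion fails. We may suppose that $\mathcal X$ is unbounded. Then (i) gives $\Theta=\frac12$ and $r=m$. It follows that $\Osc_\lambda(\log P_\pi;X)\ll\eps(X)/\log X$ for large $X\in\mathcal X$. Theorem \ref{ThmA}(i), applied with $\sqrt{\eps}$ in place of $\eps$, shows that $\mathcal X$ has logarithmic density zero.
\end{proof}

\end{document}
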